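\documentclass{revtex4}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{The Clausius inequality on the apparent horizon in generalized gravity theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct an entropy on the apparent horizon of the FRW universe whose production is non-negative when the heat is carried by ordinary matter alone. The construction allows any number of curvature-coupled scalar fields, free of ghosts and tachyons on de Sitter space, and nonlinear terms of any derivative order. The entropy is local, reduces to the Wald entropy in equilibrium, and obeys the Clausius inequality exactly on slowly varying solutions. We give the leading entropy production in closed form and show by means of cycles that no redefinition of the entropy can remove it. For the flat universe we obtain a criterion which decides, apart from degenerate cases, whether a general local metric-scalar theory admits such an entropy. For heavy scalar fields we extend the inequality beyond slow roll, to eras that include matter domination.
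\end{abstract}

\maketitle

\section{Introduction}

The laws of black hole mechanics suggest that gravitational field equations have a thermodynamic content. Jacobson obtained the Einstein equation from the Clausius relation on local Rindler horizons \cite{Jacobson}. Cai and Kim carried this relation over to the apparent horizon of the FRW universe in Einstein and Lovelock gravity \cite{CaiKim}. In $f(R)$ gravity, Eling, Guedens and Jacobson found that local Rindler horizons require an entropy production term \cite{Eling}. Terms of this kind were then met on the apparent horizon in $f(R)$ and scalar-tensor gravity \cite{Akbar,CaiCao}. Wu, Wang and Yang gave a general procedure which extracts an entropy and a production term from the Friedmann equation, and they attributed the production to the extra dynamical fields \cite{WWY}.

The subject has since developed in several directions. The production term has been reformulated and included in a generalized second law \cite{WWYZ,Tian}. It has also been eliminated, by modifying the energy flux \cite{Gong,Bamba} or by defining the entropy as an integral along the expansion history \cite{Nojiri}. An equilibrium law with the ordinary flux has recently been established in general quasi-topological gravity, where the Friedmann equation is algebraic \cite{Borissova}. When extra fields are present, however, the production terms proposed on the apparent horizon are linear in the time derivatives of these fields and can have either sign. In \cite{WWY}, for example, the production is proportional to $df_R$ or $dF(\phi)$. Pai, Namboothiri and Mathew have stressed that no general prescription for the term is available, and they ask whether it describes real irreversibility or only a choice of variables \cite{Pai}.

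In this paper we answer this question, keeping the usual temperature and the flux of ordinary matter. We obtain four results.

(A) Near de Sitter space the production can be brought to a quadratic form with a simple matrix $B$. This matrix is positive if the scalars have no ghost and no tachyon.

(B) When $B$ is positive, a local entropy obeys $dS\geq\delta Q/T$ exactly on all slowly varying solutions, with no neglected remainder. The universe may be flat, open or moderately closed.

(C) The production is real, since there are cycles with $\oint\delta Q/T<0$. In the flat universe the sign of one response function decides whether a generic theory of any derivative order admits a Clausius inequality near de Sitter space.

(D) For heavy scalars the exact inequality extends beyond slow roll.

Some of the ideas come from other fields. Improving an entropy by total derivatives until its production becomes a sum of squares is known in hydrodynamics \cite{Bhattacharyya} and for black hole event horizons \cite{HKR,Davies}. There the inequality holds up to the order at which a derivative expansion is truncated. The link between positive response functions and such functions of state belongs to the theory of dissipative systems \cite{Willems,WT}. We remove the remainder with a pointwise version of the Gagliardo-Nirenberg inequality \cite{Nirenberg}, which is proved below.

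The paper is arranged as follows. Section II contains the general construction and results (A)--(C). In Section III we work it out for Lovelock, $f(R)$ and scalar-tensor gravity. Section IV treats heavy scalar fields and gives result (D). We conclude in Section V.

\section{The Clausius inequality on the apparent horizon of FRW cosmology}

\subsection{The first law}

We consider an expanding FRW universe with $n\geq3$ spatial dimensions, scale factor $a$ and spatial curvature $k$, and we set $8\pi G=1$. A prime denotes the derivative with respect to $N=\ln a$. We write
\begin{equation}
\kappa=\frac{k}{a^{2}},\qquad x=H^{2}+\kappa=\frac{1}{r_A^{2}},\qquad v=x'=2(\dot H-\kappa),
\end{equation}
where $r_A$ is the radius of the apparent horizon. Then $\kappa'=-2\kappa$, $(H^2)'=v+2\kappa$ and $R=n(n+1)x+nv$. The horizon has area $A=n\Omega_nr_A^{n-1}$, encloses the volume $V=\Omega_nr_A^n$, and has temperature $T=1/2\pi r_A$. The heat carried through it by conserved matter is \cite{CaiKim}
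\begin{equation}
\delta Q=nVH(\rho+p)\,dt=-V\,d\rho .
\end{equation}
Given an entropy $S$, its production per e-fold $\sigma$ is defined by the first law
\begin{equation}
dS=\frac{\delta Q}{T}+d_iS,\qquad d_iS=\sigma\,dN. \label{law}
\end{equation}
The sign of $d_iS$ is that of \cite{Eling} and opposite to that of \cite{WWY}. The Clausius inequality is $\sigma\geq0$. Multiplying (\ref{law}) by the dynamical temperature $T_H=T(1-\dot r_A/2Hr_A)$ \cite{Hayward} gives $T_H(dS-d_iS)=-d(\rho V)+\frac12(\rho-p)dV$. The same $S$ and $\sigma$ therefore serve for both forms of the first law.

Let the gravitational Lagrangian be a covariant function of the metric, the curvature, $m$ scalar fields $\phi=(\phi^1,\dots,\phi^m)$ and finitely many of their covariant derivatives. Matter is minimally coupled and its equation of state is arbitrary. The field equations reduce to the scalar equations and to the first Friedmann equation, which gives $\rho$ as a function of $\kappa$, $x$, $\phi$ and their derivatives. The pressure then follows from conservation. By a local entropy we mean a function of $\kappa$, $x$, $\phi$ and finitely many derivatives.

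The equilibrium states are de Sitter spaces with constant scalars and $p=-\rho$. Let $L(x,\phi)$ be the value of the Lagrangian on such a configuration. We assume that $\partial_\phi L=0$ has a smooth solution $\phi_0(x)$ for $x$ in a compact interval $J\subset(0,\infty)$, and that the Lagrangian is smooth near these vacua. By maximal symmetry, their density and Wald entropy \cite{Wald} are (see e.g. \cite{Bueno})
\begin{equation}
\rho_0(x)=L-\frac{2x}{n+1}\,\partial_xL,\qquad S_W(x)=\frac{4\pi A}{n(n+1)}\,\partial_xL ,
\end{equation}
evaluated at $\phi_0(x)$. Differentiating these expressions gives $T\,dS_W=-V\,d\rho_0$.

We measure the departure from equilibrium by
\begin{equation}
e=(y,v),\qquad y=\phi-\phi_0(x).
\end{equation}
The symbol $O(j)$ denotes a smooth function of $x,\kappa,e,e',e'',\dots$, with finitely many arguments, which vanishes to order $j$ at $e=e'=\dots=0$. Its derivative is again $O(j)$. Since $x'=v$, coefficients depending only on $x$ may be treated as constants, at the cost of an error one order higher.

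Now define
\begin{equation}
S_1=S_W(x)-\frac{V}{T}\,(\rho-\rho_0),\qquad c(x)=-\frac{d}{dx}\frac{V}{T}=\pi(n+1)\Omega_nr_A^{n+3}. \label{S1}
\end{equation}
Using $T\,dS_W=-V\,d\rho_0$, we find that the production of $S_1$ is exactly
\begin{equation}
\sigma_1=c\,v\,(\rho-\rho_0). \label{sigma1}
\end{equation}
In every theory this is $O(2)$. Any other local entropy changes it by a total derivative, and we shall use this freedom to make it non-negative.

\subsection{The entropy production at second order}

We first consider theories whose equations, linearized about each vacuum for conformally flat perturbations, read
\begin{gather}
Z\,\Box\delta\phi-M\,\delta\phi+\tfrac12\alpha\,\delta R=0, \label{lin1}\\
F\,\delta\!\left[G_{\mu\nu}+\tfrac12n(n-1)xg_{\mu\nu}\right]-\alpha\cdot\left(\nabla_\mu\nabla_\nu-g_{\mu\nu}\Box-nxg_{\mu\nu}\right)\delta\phi=\delta\!\left[T_{\mu\nu}+\rho_0g_{\mu\nu}\right]. \label{lin2}
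\end{gather}
Here $x$ and $\rho_0$ are background values. The number $F$, the vector $\alpha$ and the symmetric matrices $Z$ and $M$ depend smoothly on $x$. We assume that $M$ is invertible, while $Z$ may be singular. No condition is placed on the nonlinear terms.

This class is large. It contains every theory whose linearized equations are of second order, in particular Horndeski gravity \cite{Horndeski} and its multi-field versions. In that case de Sitter invariance allows only the tensors displayed, and the Bianchi identity fixes their relative coefficients in (\ref{lin2}). The existence of an action makes $Z$ and $M$ symmetric and the two vectors $\alpha$ equal.

The class also contains Lagrangians depending on the Riemann tensor, $\phi$ and $\nabla\phi$. Their quadratic action has in addition Weyl-squared terms, which do not affect conformally flat perturbations, and a term $\zeta(\delta R)^2$ \cite{Bueno}. If $\zeta$ has no zero on $J$, we regard it as a function of the vacuum value of $R$ and subtract $\zeta(\varphi)(R-\varphi)^2$ from the Lagrangian. The new scalar obeys $\varphi=R$, so the theory is unchanged, and the equations take the above form. Finally, one may add any terms that are at least cubic in the departure from maximal symmetry.

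Suppose $F\neq0$ and hold $\rho$ fixed. Eliminating $\delta R$ with the trace of (\ref{lin2}) gives $Z_E\Box\delta\phi=M_E\delta\phi$, where
\begin{equation}
Z_E=Z+\frac{n}{(n-1)F}\,\alpha\alpha^{T},\qquad M_E=M-\frac{n(n+1)x}{(n-1)F}\,\alpha\alpha^{T}.
\end{equation}
These are the kinetic and mass matrices of the Einstein frame. We call the vacuum healthy if $F>0$, $Z_E>0$ and $M_E>0$, so that there is no ghost and no tachyon in this sector. The matrix which controls the thermodynamics is
\begin{equation}
B=M+(n+1)xZ=M_E+(n+1)xZ_E. \label{B}
\end{equation}
A healthy vacuum has $B>0$ and $M>0$. Below we take $B$ to be invertible.

Put $\psi=\phi'$. For constant perturbations, (\ref{lin1}) gives
\begin{equation}
M\frac{d\phi_0}{dx}=\tfrac12n(n+1)\alpha,\qquad\text{so that}\qquad My'=M\psi-\tfrac12n(n+1)\alpha v. \label{vac}
\end{equation}
Next we expand the full equations about the vacuum with the instantaneous value of $x$. Equation (\ref{lin1}) and the time-time component of (\ref{lin2}) give
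\begin{align}
\tfrac n2\alpha v&=Z\left[H^2\psi'+(nH^2+\kappa)\psi\right]+My+O(2), \label{scal}\\
\rho-\rho_0&=n\,\alpha\cdot(H^2\psi-xy)+O(2). \label{fried}
\end{align}
We replace $y$ and $\psi$ by
\begin{equation}
u=B^{-1}\left[My+(n+1)H^2Z\psi\right],\qquad w=B^{-1}M\,(H^2\psi-xy). \label{uw}
\end{equation}
From (\ref{B}) one has $xu+w=H^2\psi$. Inserting this in the definition of $w$ gives the other inverse relation, so that
\begin{equation}
H^2\psi=xu+w,\qquad M(u-y)=(n+1)Zw. \label{inv}
\end{equation}
Differentiating $u$ and using (\ref{vac}) and (\ref{scal}), we get
\begin{equation*}
Bu'=M\psi-(n+1)My-(n+1)(nH^2-\kappa)Z\psi+O(2).
\end{equation*}
Combined with (\ref{uw}), this is
\begin{equation}
w=H^2u'+(nH^2-\kappa)u+O(2). \label{w}
\end{equation}
It follows from (\ref{inv}) and (\ref{w}) that $\psi-u'=(n+1)u+O(2)$. Differentiating the second equation in (\ref{inv}) and using (\ref{vac}) then yields
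\begin{equation}
\tfrac n2\alpha v=Zw'+Mu+O(2). \label{v}
\end{equation}

Equation (\ref{fried}) now reads $\rho-\rho_0=n\,\alpha\cdot M^{-1}Bw+O(2)$. The matrix $ZM^{-1}B=Z+(n+1)xZM^{-1}Z$ is symmetric. Hence, by (\ref{v}) and then (\ref{w}),
\begin{align}
v(\rho-\rho_0)&=2w'\cdot ZM^{-1}Bw+2u\cdot Bw+O(3)\notag\\
&=\left[H^2u\cdot Bu+w\cdot ZM^{-1}Bw\right]'+2(nH^2-2\kappa)\,u\cdot Bu+O(3). \label{key}
\end{align}
Moving the total derivative into the entropy, we arrive at the first result.

\medskip\noindent(A) \emph{The entropy}
\begin{equation}
S_2=S_W-\frac VT(\rho-\rho_0)-c\left[H^2u\cdot Bu+w\cdot ZM^{-1}Bw\right] \label{S2}
\end{equation}
\emph{has the production}
\begin{equation}
\sigma_2=2c\,(nH^2-2\kappa)\,u\cdot Bu+O(3). \label{sigma2}
\end{equation}

The factor $nH^2-2\kappa$ is positive in flat and open universes, and in closed ones when $k/a^2H^2<n/2$. The ingredients are easy to compute, because $M=-\partial_\phi^2L$ and
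\begin{equation}
Bu=-\partial_\phi L(x,\phi)+(n+1)HZ\dot\phi+O(2). \label{Bu}
\end{equation}

This entropy also detects the stability of the vacuum. Let $M_E$ be invertible. From (\ref{lin2}) and (\ref{vac}), and from the formula for the inverse of a rank-one perturbation,
\begin{equation*}
\rho_{0,x}=\tfrac12n(n-1)F-\tfrac12n^2(n+1)x\,\alpha\cdot M^{-1}\alpha\neq0,\qquad
M_E^{-1}=M^{-1}+\frac{n^2(n+1)x}{2\rho_{0,x}}M^{-1}\alpha\alpha^TM^{-1}.
\end{equation*}
Let $\bar S(\rho)$ be the Wald entropy of the vacuum with density $\rho$. Its first two derivatives are $-V/T$ and $c/\rho_{0,x}$, so that $S_1=\bar S(\rho)-c(\rho-\rho_0)^2/2\rho_{0,x}+O(3)$. Therefore
\begin{equation}
S_2=\bar S(\rho)-c\left[H^2u\cdot Bu+\frac{w\cdot(BM_E^{-1}B-B)w}{(n+1)x}\right]+O(3). \label{max}
\end{equation}
The bracket is positive definite if and only if $B>0$ and $M_E^{-1}>B^{-1}$. By (\ref{B}) this is equivalent to $M_E>0$ and $Z_E>0$. Thus, at second order and fixed density, equilibrium is a strict maximum of the entropy precisely when the scalars have no ghost and no tachyon.

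\subsection{The exact inequality}

Equation (\ref{sigma2}) does not yet prove $\sigma\geq0$. The remainder contains derivatives of $u$, so it can dominate $u\cdot Bu$ however small $e$ is. We now absorb it into the entropy.

For a vector $z(N)$, let $|z|$ be the largest modulus of its components, and let $|z|_\ell=\max_{0\leq j\leq\ell}|z^{(j)}|$. We need the following interpolation inequality. Given $\ell$ and $2\leq q<\bar q$, there are an integer $K>\ell$, a constant $C$ and a $C^1$ function $\Psi(z,\dots,z^{(K-1)})=o(|z|_K^2)$ such that
\begin{equation}
|z|_\ell^{\bar q}\leq C|z|^q+\Psi'\qquad\text{whenever }|z|_K\leq1. \label{GN}
\end{equation}

It is enough to prove this for one component and then to sum over components. Put $q_j=qK/(K-j)$ for $0\leq j<K$, with $K\geq2$ so large that $q_\ell\leq\bar q$. Write $z_j=z^{(j)}$, $a_j=|z_j|^{q_j}$ and $a_K=0$. For $1\leq j<K$ define
\begin{equation*}
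\Phi_j=z_{j-1}|z_j|^{q_j-2}z_j,\qquad\text{so that}\qquad\Phi_j'=a_j+(q_j-1)z_{j-1}|z_j|^{q_j-2}z_{j+1}.
\end{equation*}
Each $\Phi_j$ is $C^1$ and homogeneous of degree $q_j>2$. For $j<K-1$ we have $1/q_{j-1}+(q_j-2)/q_j+1/q_{j+1}=1$. For $j=K-1$ the first two terms already sum to one, and $|z_K|\leq1$. In both cases Young's inequality gives, for every $\eta>0$,
\begin{equation*}
\Phi_j'\geq\tfrac12a_j-\eta\,a_{j+1}-C_\eta\,a_{j-1}.
\end{equation*}
We claim that some linear combination $\Psi_j$ of $\Phi_j,\dots,\Phi_{K-1}$ obeys $\Psi_j'\geq\sum_{i\geq j}a_i-C_ja_{j-1}$ with a constant $C_j>0$. For $j=K-1$ we take $2\Phi_{K-1}$. Given $\Psi_{j+1}$, we take $\Psi_j=2\Psi_{j+1}+(4C_{j+1}+2)\Phi_j$ and $\eta=1/(4C_{j+1}+2)$, which proves the claim by descending induction. For $j=1$ it says that $\sum_{i\geq0}a_i\leq(C_1+1)|z|^q+\Psi_1'$. Since $|z_i|^{\bar q}\leq a_i$ for $i\leq\ell$, (\ref{GN}) follows.

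Now suppose that along a solution
\begin{equation}
\sigma_2\geq c_1|u|^2-\theta|e|_\ell^3,\qquad |e|\leq c_2|u|_\ell+\theta|e|_\ell^2,\qquad |e|_K,\,|u|_K\leq1, \label{hyp}
\end{equation}
with positive constants $c_1$, $c_2$ and $\theta$. We apply (\ref{GN}) to $e$ with $(q,\bar q)=(\frac52,3)$ and to $u$ with $(q,\bar q)=(2,\frac52)$, and we take $K$ and $C$ to be the larger of the two values. The second inequality in (\ref{hyp}) gives $|e|^{5/2}\leq3c_2^{5/2}|u|_\ell^{5/2}+3\theta^{5/2}|e|_\ell^3$. Hence
\begin{equation*}
|e|_\ell^3\leq C|e|^{5/2}+\Psi_e'\leq3Cc_2^{5/2}\left(C|u|^2+\Psi_u'\right)+3C\theta^{5/2}|e|_\ell^3+\Psi_e'.
\end{equation*}
If $3C\theta^{5/2}\leq\frac12$, this implies
\begin{equation*}
|e|_\ell^3\leq C_*|u|^2+\Psi_*',\qquad C_*=6C^2c_2^{5/2},\qquad\Psi_*=2\Psi_e+6Cc_2^{5/2}\Psi_u.
\end{equation*}
If also $4\theta C_*\leq c_1$, the entropy $S=S_2+2\theta\Psi_*$ has the production
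\begin{equation}
\sigma=\sigma_2+2\theta\Psi_*'\geq\tfrac12c_1|u|^2+\theta|e|_\ell^3. \label{absorb}
\end{equation}

It remains to verify (\ref{hyp}). Let $B>0$ and $\alpha\neq0$ on $J$, and let $(x,\kappa)$ range over a compact set on which $H^2>0$ and $nH^2>2\kappa$. For some $\ell\geq2$ and small $|e|_\ell$, (\ref{sigma2}) gives $\sigma_2\geq c_1|u|^2-c_3|e|_\ell^3$. Equations (\ref{inv}), (\ref{w}) and (\ref{v}) express $y$ and $v$ linearly in $u$, $u'$ and $u''$, up to $O(2)$; for $v$ this uses $\alpha\neq0$. Enlarging $\ell$ and $c_3$ if necessary, we thus have $|e|\leq c_2|u|_\ell+c_3|e|_\ell^2$.

In the region $|e|_K,|u|_K\leq\epsilon$, the rescaled quantities $e/\epsilon$, $u/\epsilon$ and $S_2/\epsilon^2$ satisfy (\ref{hyp}) with $\theta=c_3\epsilon$. So (\ref{absorb}) applies when $\epsilon$ is small. Since $u$ is linear in $e$ and $e'$, the bound on $u$ follows from a bound on one more derivative of $e$. After renaming $K$ and $\epsilon$, we have the main result.

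\medskip\noindent(B) \emph{Let $\alpha\neq0$ and let the vacua be healthy, or more generally let $B>0$. On any compact set of $(x,\kappa)$ with $x\in J$, $H^2>0$ and $nH^2>2\kappa$, there are an integer $K$, a number $\epsilon>0$ and a $C^1$ local entropy $S=S_2+o(|e|_K^2)$ such that every solution obeys}
\begin{equation}
\frac{dS}{dN}-\frac1T\frac{\delta Q}{dN}\geq\tfrac12c_1|u|^2+c_3|e|_\ell^3\geq0 \label{main}
\end{equation}
\emph{at every instant at which $|e|_K\leq\epsilon$.}
\medskip

The production is strictly positive whenever $e\neq0$. Only the rates of change and the displacement $y$ have to be small, so the total change of $H$ may be large. If matter obeys the null energy condition, then $\delta Q\geq0$, and (\ref{main}) also gives the second law $dS\geq0$.

\subsection{Cycles and the general criterion}

We now drop the assumptions (\ref{lin1}) and (\ref{lin2}) and consider any local theory in a flat universe. With $\partial=d/dN$, the equations have the form
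\begin{equation}
P(\partial)y-b(\partial)v=O(2),\qquad\rho-\rho_0=l(\partial)\cdot y+l_0(\partial)v+O(2). \label{gen}
\end{equation}
Here $P$ is an $m\times m$ matrix, $b$ and $l$ are vectors and $l_0$ is a scalar. All are polynomials with coefficients smooth in $x$. Put $\Delta=\det P$ and $h=\mathrm{adj}(P)\,b$, with $\Delta=1$ if there are no scalars. We define the even real polynomial $\Pi$ and the response function $Y$ by
\begin{equation}
\Pi(\omega)=\mathrm{Re}\left[\Delta(-i\omega)\,(l\cdot h+l_0\Delta)(i\omega)\right]=|\Delta(i\omega)|^2\,Y(\omega). \label{Y}
\end{equation}

We call the scalar equations regular if two conditions hold. First, they can be written as a smooth first order system, driven by $x(N)$ and its derivatives, whose linearization has characteristic polynomial proportional to $\Delta$. Second, $\Delta$ has no imaginary zeros. The first condition holds in scalar-tensor and Horndeski theories with invertible $Z$. It holds trivially when the scalars are absent or are determined algebraically by the curvature.

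For regular equations take $x=x_0+\varepsilon\cos\omega N$ with $\omega>0$. The period map at $\varepsilon=0$ has no eigenvalue equal to one, so the implicit function theorem gives a periodic $\phi$ depending smoothly on $\varepsilon$. The Friedmann equations then give periodic $\rho$ and $p$. This solution is a thermodynamic cycle, in which the horizon absorbs heat and then releases it. Every local entropy returns to its initial value, and (\ref{sigma1}) gives
\begin{equation}
\oint\frac{\delta Q}{T}=-\oint c\,v(\rho-\rho_0)\,dN=-\pi\omega\,c\,Y(\omega)\,\varepsilon^2+O(\varepsilon^3). \label{cycle}
\end{equation}
The left side does not involve the entropy. If $Y(\omega)\neq0$, no local entropy has vanishing production. If $Y(\omega)<0$, none has non-negative production.

For the theories of Section II B we have $P(s)=M+x(s^2+ns)Z$, and (\ref{w}) and (\ref{v}) give $P(\partial)u=\frac n2\alpha v+O(2)$. Averaging (\ref{key}) over a period, we find
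\begin{equation}
Y(\omega)=\tfrac12n^3x\,\gamma^\dagger B\gamma,\qquad\gamma=P(i\omega)^{-1}\alpha. \label{YB}
\end{equation}
If $M>0$, then $P(i\omega)$ is invertible. Indeed, for a vector $z$ in its kernel and $\omega\neq0$, the imaginary part of $z^\dagger Pz=0$ gives $z^\dagger Zz=0$, and the real part then gives $z=0$. A healthy theory with $\alpha\neq0$ therefore has $Y>0$ at all frequencies.

The cycles also restrict the form of the entropy. If some entropy has $\sigma\geq0$, its production over any part of a cycle lies between zero and the total, which is $O(\varepsilon^2)$. The production of $S_1$ is $O(\varepsilon^2)$ as well. Along the cycle the two entropies must thus agree up to a constant and terms of order $\varepsilon^2$. In this sense the first order term in (\ref{S1}) is forced by the Clausius inequality.

We finally prove the converse of the condition on $Y$. Call the theory generic if the degrees of $\Delta$ and $\Pi$ are constant on $J$, and if for each $x\in J$ the polynomials $h_1,\dots,h_m,\Delta$ have no common complex zero. There are then polynomials $\beta$ and $\beta_0$ with $\beta\cdot h+\beta_0\Delta=1$. They can be chosen smooth in $x$. To see this, note that $\beta\mapsto\beta\cdot h$ modulo $\Delta$, restricted to degrees below that of $\Delta$, is a surjective linear map between spaces of fixed dimension. It therefore has a smooth right inverse, and $\beta_0$ follows by division.

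By Cramer's rule, the expressions $\Delta y_i-h_iv$ and $h_iy_j-h_jy_i$ are polynomial combinations of the components of $Py-bv$. They are thus $O(2)$ on solutions. It follows that the single variable $\chi=\beta(\partial)\cdot y+\beta_0(\partial)v$ generates all the others:
\begin{equation}
y=h(\partial)\chi+O(2),\qquad v=\Delta(\partial)\chi+O(2). \label{chi}
\end{equation}

Suppose that $\Pi>0$ for all real $\omega$ and all $x\in J$. Since its degree is constant, there is a constant $\Pi_0>0$ with $\Pi>\Pi_0$ everywhere. We factorize $\Pi-\Pi_0=|\nu(i\omega)|^2$, where $\nu$ is the real polynomial whose zeros lie in the left half plane. The zeros of $\Pi-\Pi_0$ stay off the real axis, so $\nu$ is smooth in $x$. Inserting (\ref{chi}) in (\ref{sigma1}) and integrating by parts, we obtain
\begin{equation}
\sigma_1=c\left[\Pi_0\chi^2+(\nu(\partial)\chi)^2\right]+Q'+O(3), \label{SOS}
\end{equation}
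where $Q$ is a quadratic form in $\chi$ and its derivatives. Equations (\ref{chi}) and (\ref{SOS}) give (\ref{hyp}), after the same rescaling as before, with $\chi$ in place of $u$ and $S_1-Q$ in place of $S_2$. So (\ref{absorb}) applies, and we have the third result.

\medskip\noindent(C) \emph{Consider a local metric-scalar theory of any derivative order in a flat universe. If it is generic and $\Pi>0$, it has a local entropy, equal to $S_W$ in equilibrium, which obeys the Clausius inequality exactly for small $|e|_K$. If its scalar equations are regular and $Y$ is negative somewhere, no local entropy does so. If they are regular and $Y$ is not identically zero, no local entropy obeys the equilibrium relation $dS=\delta Q/T$.}
\medskip

For a single scalar obeying (\ref{lin1}) and (\ref{lin2}) with $\alpha\neq0$, Eq.~(\ref{YB}) shows that the criterion is just the sign of $B$.

\section{Entropy production in some extended gravity theories}

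We now evaluate the entropy and its production in the four-dimensional and higher-dimensional theories most often discussed. The displayed productions are leading terms. Their exact positivity is the content of (B).

\subsection{Lovelock gravity}

The Friedmann equation of Lovelock gravity \cite{Lovelock} is algebraic,
\begin{equation*}
\rho=\rho_0(x)=\tfrac12n(n-1)\sum_{i=1}^{[n/2]}\hat c_ix^i .
\end{equation*}
Thus $\sigma_1=0$ identically, and
\begin{equation}
S_1=S_W=2\pi n\Omega_n\sum_{i=1}^{[n/2]}\frac{i(n-1)}{n-2i+1}\,\hat c_i\,r_A^{n-2i+1}.
\end{equation}
This is the known equilibrium law \cite{CaiKim,WWY}. The production vanishes in the same way for any algebraic Friedmann equation, in agreement with \cite{WWY,Borissova}.

\subsection{Nonlinear gravity}

The Lagrangian $\frac12f(R)$ with $f_{RR}\neq0$ is equivalent to $\frac12\phi R-U(\phi)$, where $\phi=f_R$ and $U=\frac12(Rf_R-f)$. Here $\alpha=1$, $Z=0$ and $B=M=1/2f_{RR}$, and $u=nf_{RR}v+O(2)$. We obtain
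\begin{gather}
S=\frac{A}{4G}\left(f_R-r_A^2H\dot f_R\right)+O(2),\\
\frac{d_iS}{dt}=4n^2cH(nH^2-2\kappa)\,f_{RR}\,(\dot H-\kappa)^2+\dots,
\end{gather}
where $G$ has been restored in the area term. By (B) and (C), the inequality holds near de Sitter space if $f_{RR}>0$, while for $f_{RR}<0$ it fails for every local entropy. The condition $f_{RR}>0$ is the one that excludes the Dolgov-Kawasaki instability \cite{Dolgov}.

\subsection{Scalar-tensor gravity}

For the Lagrangian $\frac12F(\phi)R-\frac12(\nabla\phi)^2-U(\phi)$ we have $Z=1$, $\alpha=F_\phi$ and $M=U_{\phi\phi}-\frac12n(n+1)xF_{\phi\phi}$. Equations (\ref{S1}), (\ref{sigma2}) and (\ref{Bu}) give
\begin{gather}
S=\frac{A}{4G}\left(F-r_A^2H\dot F\right)+O(2), \label{Sst}\\
\frac{d_iS}{dt}=2cH(nH^2-2\kappa)\,\frac{\left[U_\phi-\frac12n(n+1)xF_\phi+(n+1)H\dot\phi\right]^2}{U_{\phi\phi}+(n+1)x\left(1-\frac n2F_{\phi\phi}\right)}+\dots.
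\end{gather}
The entropy $AF/4G$ used in \cite{CaiCao,WWY} lacks the term in $\dot F$. By the argument following (\ref{YB}), it cannot obey the Clausius inequality with the heat of ordinary matter. The extra term is analogous to the dynamical correction to black hole entropy found in \cite{HWZ}.

A Gauss-Bonnet coupling is treated in the same way. For $\frac12R-\frac12(\nabla\phi)^2-U+\xi(\phi)\mathcal{G}$ with $n=3$, we have $L=6x-U+24x^2\xi$ and $\alpha=8x\xi_\phi$. In the flat universe this gives
\begin{equation}
\frac{d_iS}{dt}=\frac{32\pi^2}{H^3}\,\frac{\left(U_\phi-24H^4\xi_\phi+4H\dot\phi\right)^2}{U_{\phi\phi}-24H^4\xi_{\phi\phi}+4H^2}+\dots.
\end{equation}

\section{Heavy scalar fields beyond slow roll}

Result (B) requires $\dot H/H^2$ to be small. We now show that this restriction can be traded for a large scalar mass. Consider
\begin{equation}
\mathcal{L}=\tfrac12F(\phi)R-\tfrac12Z_{ij}(\phi)\nabla\phi^i\cdot\nabla\phi^j-\lambda^{-1}U(\phi), \label{heavy}
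\end{equation}
with smooth $F$, $Z$ and $U$. We assume that $F(0)=1$, that $\alpha_0=\partial_\phi F(0)\neq0$, and that $U$ has a minimum $U(0)=0$ with Hessian $M_0>0$. The squared masses are of order $1/\lambda$.

Put $\phi=\lambda\Phi$ and $\rho=\frac12n(n-1)x+\lambda\hat\rho$. The field equations become
\begin{gather*}
\lambda Z_{ij}(\ddot\Phi^j+nH\dot\Phi^j)+\lambda^2\Gamma_{ijl}\dot\Phi^j\dot\Phi^l+\lambda^{-1}U_{,i}=\tfrac12F_{,i}R,\\
\hat\rho=\tfrac12n(n-1)x\,\frac{F-1}{\lambda}+nHF_{,i}\dot\Phi^i-\tfrac12\lambda Z_{ij}\dot\Phi^i\dot\Phi^j-\lambda^{-2}U .
\end{gather*}
Here $\Gamma_{ijl}$ is the Christoffel symbol of the first kind of $Z$, and all functions are evaluated at $\lambda\Phi$. Both equations are smooth in $\lambda$, including at $\lambda=0$, and so are the vacua $\Phi_0(x)$.

The Einstein part of $\rho$ contributes exactly $d(A/4G)$ to $\delta Q/T$. We therefore apply Section II to $\hat\rho$ and to $(S-A/4G)/\lambda$, now with $y=\Phi-\Phi_0(x)$ and $\psi=\Phi'$. Equations (\ref{vac})--(\ref{fried}) hold with $\lambda Z$ in place of $Z$, with $M=M_0+O(\lambda)$, and with $\alpha=\alpha_0+O(\lambda)$.

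At $\lambda=0$ the coefficients $\alpha$ and $B=M$ are constant and the kinetic matrix vanishes. The scalar equation is then exactly $M_0y=\frac n2\alpha_0v$. Consequently $u=y$, and (\ref{w}) and (\ref{v}) hold with no remainder. The Friedmann equation is exactly
\begin{equation*}
\hat\rho-\hat\rho_0=n\,\alpha_0\cdot w-\tfrac12u\cdot M_0u .
\end{equation*}
The cubic remainder in (\ref{sigma2}) now has only three sources. They are the last term above, the term $v$ in $(H^2)'$, and $c'=-(n+3)cv/2x$. In units of $c\,v\,u\cdot M_0u$ they contribute $-\frac12$, $-1$ and $(n+3)H^2/2x$. All remainders are smooth in $\lambda$, so for general $\lambda$ we have
\begin{equation}
\sigma_2=2c\,\Theta\,u\cdot Bu+\lambda\,O(3),\qquad
\Theta=nH^2-2\kappa+\frac v4\left[(n+3)\frac{H^2}{x}-3\right]. \label{Theta}
\end{equation}
In the flat universe $\Theta=nH^2(1+\dot H/2H^2)=nH^2T_H/T$.

For the same reason the remainders in (\ref{w}) and (\ref{v}) are $\lambda\,O(2)$. In (\ref{v}), moreover, $w'$ is multiplied by $\lambda Z$. On any bounded set of $e$ and its derivatives, these equations and (\ref{inv}) therefore give $|e|\leq c_2|u|_\ell+C\lambda|e|_\ell^2$. If $\Theta$ is bounded below by a positive number, (\ref{Theta}) gives $\sigma_2\geq c_1|u|^2-C\lambda|e|_\ell^3$ for small $\lambda$. After dividing $e$ and $u$ by a fixed constant, we have (\ref{hyp}) with $\theta$ proportional to $\lambda$. Then (\ref{absorb}) gives the last result.

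\medskip\noindent(D) \emph{For the theory (\ref{heavy}) there is an integer $K$ with the following property. Fix a compact range of $(x,\kappa)$ with $x>0$ and $H^2>0$, a number $\tau>0$ and an arbitrarily large number $C_0$. For every sufficiently small $\lambda>0$ there is a local entropy which obeys the Clausius inequality exactly at every instant at which $\Theta\geq\tau$ and $|e|_K\leq C_0$.}
\medskip

The bound on $e$ says that the fast oscillations of the heavy fields are not appreciably excited. It allows $\dot H/H^2$ to be of order one. In the flat universe the condition on $\Theta$ says that the dynamical temperature stays positive. For $n=3$ this means that the effective equation of state stays below $1/3$, which includes the matter era and the transition to acceleration.

Some restriction of this kind is unavoidable. Take one scalar with $F=1+\phi$, $Z=0$ and $U=\frac12\phi^2$. This is the theory $f=R+\frac14\lambda R^2$, whose vacua are healthy. The remainder in (\ref{Theta}) vanishes for it, and in the flat universe $u=n\dot H$. Hence
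\begin{equation*}
\oint\frac{\delta Q}{T}=-n^3\lambda\oint cH(2H^2+\dot H)\dot H\,dH .
\end{equation*}
Let $H$ fall with $\dot H=-3H^2$ and then return very slowly, with the corners smoothed. The fall makes a positive contribution and the return an arbitrarily small one. So even a healthy theory need not have an entropy that obeys the Clausius inequality on all histories.

\section{Conclusions and discussions}

We have turned the first law on the apparent horizon into a Clausius inequality for theories with extra dynamical fields. The heat is that of ordinary matter, and the entropy is local and equals the Wald entropy in equilibrium. The leading production (\ref{sigma2}) is governed by the matrix $B=M_E+(n+1)xZ_E$, so its sign follows from the absence of ghosts and tachyons. The same conditions make equilibrium an entropy maximum at second order. The inequality is exact for slowly varying solutions and, with heavy scalars, for much of the expansion history.

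The cycles settle the question raised in \cite{Pai} for the standard heat and temperature. In the healthy, regular theories with $\alpha\neq0$, the integral $\oint\delta Q/T$ is strictly negative, so the irreversibility cannot be an artifact of the definition of entropy. In these theories the history integral of \cite{Nojiri} is not a function of state, and the equilibrium descriptions of \cite{Gong,Bamba} depend on their modified energy flux. The cycles also give a precise form to the observation in \cite{WWY} that extra fields cause entropy production. What matters at leading order is their coupling $\alpha$ to the curvature.

Our results have limits. We have not estimated the thresholds $\epsilon$ and $\lambda$ numerically. The correction $\Psi_*$ is explicit, but it is neither unique nor analytic, and it involves high derivatives. The criterion (C) leaves open the case where $\Pi$ is non-negative but has zeros, as well as non-generic theories outside (B). We have also considered only homogeneous solutions with finitely many fields. A braneworld with a nontrivial bulk has infinitely many modes, and it would be interesting to learn whether (\ref{sigma2}) extends to a sum over its Kaluza-Klein spectrum.

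\end{document}
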